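\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\smin}{s_{\min}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Guaranteed Bogoliubov-de Gennes spectra and stability diagrams of Bose-Einstein condensates from finite element computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a finite procedure that turns a finite element computation of Bogoliubov-de Gennes (BdG) modes into a proof. It applies to ground and excited states of the harmonically trapped Gross-Pitaevskii (GP) equation, with any number of components, on the whole space in dimension one, two or three. From residual bounds and one matrix positivity test, it proves that an exact stationary state exists, encloses its low BdG eigenvalues, and shows that all the uncomputed modes are stable. The exact number of unstable modes and the Krein signatures are then read from a small matrix pencil. With elements of degree $p$, the guaranteed enclosures of semisimple eigenvalues have radius $O(h^{2p})$, including the errors due to the stationary state and to the truncation of the domain. Along a branch of nondegenerate states with transversal thresholds, $O(|\log h|)$ continuation steps certify the whole stability diagram, except for windows of width $O(h^{2p})$ around the thresholds.
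\end{abstract}

\noindent{\bf Method summary}\\
{\em Nature of problem:} Deciding the spectral stability of an exact GP state from approximate data on a given mesh.\\
{\em Solution method:} Newton-Kantorovich enclosure of the state, followed by a Schur reduction of the BdG problem with a computable second-order remainder.\\
{\em Restrictions:} The results are theorems about the method. No implementation or numerical experiment is reported.

\section{Introduction}

Solitons and vortices in Bose-Einstein condensates are described by excited stationary states of the GP equation. Their lifetime depends on the spectrum of the linearized problem, known as the BdG system. One non-real frequency is enough to make a state unstable. Such frequencies often occur only in narrow ranges of the parameters, after two modes with opposite Krein signatures have collided \cite{KKS,KM}.

The finite element toolbox of Sadaka, Kalt, Danaila and Hecht \cite{SKDH} computes stationary states by Newton's method and continuation, and then a prescribed number of BdG modes. A parallel version appeared in \cite{SJCD}. Both are validated by comparison with known cases, and their output leaves three questions open. A small imaginary part may be an artefact: \cite{SKDH} reports $\pm2.2\cdot10^{-7}$ for the zero mode of a ground state. An unstable mode may lie beyond the computed ones. An instability window may also lie between two continuation steps.

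Spectral and finite difference BdG solvers are studied in \cite{GC,LLXZ}, and \cite{LLXZ} proves spectral convergence for the excitations of a precomputed ground state. A convergence theorem, however, does not say whether a given mesh is fine enough. Computable bounds are available for self-adjoint Schr\"odinger operators \cite{CG,Liu15,Liu26,CS}, and verified existence and eigenvalue exclusion methods are presented in \cite{NPW}. Recent Gershgorin methods count the unstable eigenvalues of computed solutions, using Fourier or polynomial expansions \cite{Cad,BCZ}. The BdG problem has an additional difficulty. For a stable state, infinitely many eigenvalues, many of them multiple, lie exactly on the stability boundary, and enclosing them does not suffice. The closest work in this respect is that of Arioli and Koch \cite{AK}, who used Krein signatures in a computer-assisted stability proof for a forced one-dimensional wave equation.

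We answer the three questions for the class of problems treated in \cite{SKDH}. Theorem~\ref{th-cert} certifies the entire spectrum on a given mesh, with no asymptotic assumption. Theorem~\ref{th-rate} shows that the certificate succeeds on fine meshes for nondegenerate states without eigenvalue collisions, and that its error bound has the order $h^{2p}$ expected of the eigenvalue error itself. Theorem~\ref{th-branch} locates stability thresholds with the same order. To our knowledge, these are the first guaranteed bounds of this order for the BdG problem and its thresholds.

Several ingredients are borrowed. We use flux majorants \cite{Repin}, nonconforming lower bounds \cite{CG,Liu15}, dual corrections \cite{BR}, unfolding parameters for symmetries \cite{MA}, and inertia counts for Krein signatures \cite{KM}. Our Schur complement is related to the Krein matrix \cite{Kap} and to quadratic residual bounds for Hermitian matrices \cite{Mat}. The new point is that a single self-adjoint inequality, \eqref{coer} below, controls the inverse GP Jacobian, the second-order remainder of the non-self-adjoint problem, and all the uncomputed modes.

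Section~\ref{s-model} sets out the models. Sections~\ref{s-gp} and \ref{s-bdg} certify the stationary state and its spectrum. Sections~\ref{s-rate} and \ref{s-branch} establish the accuracy for one state and for a branch. Section~\ref{s-alg} lists the steps of the procedure, and Sect.~\ref{s-concl} discusses its limits.

\section{The GP model and the BdG equations}\label{s-model}

\subsection{Stationary states}

Let $d\le3$ and $V(x)=\frac12\sum_i\nu_i^2x_i^2$ with $\nu_i>0$. For a real symmetric matrix $\beta$, the dimensionless stationary equations for $n$ components are
\begin{equation}
-\tfrac12\nabla^2\phi_j+(V-\mu_j)\phi_j+\sum_{l=1}^n\beta_{jl}|\phi_l|^2\phi_j=0\quad\text{in }\R^d .
\end{equation}
We separate real and imaginary parts, so that $\phi$ takes values in $\R^{2n}$ and multiplication by $i$ becomes a real skew matrix $J$. Let $\X$ be the space of $\C^{2n}$-valued functions with finite norm
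\[
\|v\|^2=\int\tfrac12|\nabla v|^2+(V+1)|v|^2 .
\]
It is compactly embedded in $L^2$. We write $\|\cdot\|_*$ for the dual norm, $\la\cdot,\cdot\ra$ for the duality, and $(\cdot,\cdot)$, $\|\cdot\|_0$ for the $L^2$ product and norm. For matrices, $|\cdot|$ is the spectral norm and $\smin$ the smallest singular value. The negative index of a Hermitian form is denoted by $\ind$.

Put $H=-\frac12\nabla^2+V-\mu$, with $\mu$ the diagonal matrix of chemical potentials. Let $N(u)=\frac14\sum\beta_{jl}|u_j|^2|u_l|^2$ and $T(u_1,\dots,u_4)=\int D^4N[u_1,\dots,u_4]$. The GP equation reads $F(\phi)=0$, where $F$ and its derivative are
\[
F(u)=Hu+\tfrac16T(u,u,u,\cdot),\qquad L(u)=H+\tfrac12T(u,u,\cdot,\cdot)=H+D^2N(u).
\]
Pointwise, $|D^4N[u_1,\dots,u_4]|\le6\max|\beta_{jl}|\prod|u_i|$. Ladyzhenskaya's inequalities give $\|v\|_{L^4}^4\le4\|v\|^4$ for $d\le3$. Hence
\begin{equation}\label{Tb}
|T(u_1,\dots,u_4)|\le b\prod\|u_i\|,\qquad b=24\max|\beta_{jl}|.
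\end{equation}

States are sought in a space $\X_0$. This is either the space of all $\R^{2n}$-valued elements of $\X$, or its subspace of real wave functions. We denote by $P$ the corresponding projection of $\R^{2n}$, with $P=I$ in the first case. For $u\in\X_0$, we have $PF(u)=F(u)$ and $PL(u)=L(u)P$. Perturbations are never restricted to $\X_0$.

\subsection{The BdG equations}

Let $L=L(\phi)$ and $\sigma=-iJ$, which is a Hermitian involution. The BdG problem is
\begin{equation}\label{bdg}
Lv=\omega\sigma v .
\end{equation}
A unitary change of variables gives the usual amplitudes, in which $\sigma=\mathrm{diag}(I,-I)$. The operator $M=\sigma L$ is a bounded perturbation of the self-adjoint operator $\sigma H$. Its spectrum is discrete and is symmetric about both axes. Eigenvalues are counted with algebraic multiplicity, and those with $\operatorname{Im}\omega>0$ are called unstable. Since $M^*=\sigma M\sigma$, the form $(\sigma\cdot,\cdot)$ is nondegenerate on every spectral subspace belonging to a bounded set symmetric about $\R$.

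A real eigenvalue $\omega\ne0$ is \emph{definite} if the energy $\la Lv,v\ra=\omega(\sigma v,v)$ has one strict sign on its eigenspace. This sign is its Krein signature. A definite eigenvalue is semisimple, since $(L-\omega\sigma)v'=\sigma v$ would force $(\sigma v,v)=0$.

\subsection{Symmetries}

A \emph{generator} is either the phase generator of one component or the generator of a rotation preserving $V$. Generators are skew and commute with $J$. Suppose that $G_1,\dots,G_k$, with $k\ge1$, are generators for which the vectors $G_j\phi\in\ker L$ are independent. Let $r_0$ be a known upper bound for the rank of the matrix $(JG_i\phi,G_j\phi)$.

An entry of this matrix vanishes when $G_i$ and $G_j$ commute, because $G_jJG_i$ is then skew. It also vanishes for two rotations of a real wave function. Thus $r_0=0$ is valid for commuting generators and for real wave functions. The value $r_0=2$ is always valid, since the rotations contribute a skew matrix of size at most three.

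In the generalized null space, the $\sigma$-orthogonal complement of the span of the $G_j\phi$ has codimension $k$ and dimension at least $k-r_0$. Therefore
\begin{equation}\label{m0}
\text{the eigenvalue $0$ has multiplicity at least }m_0:=2k-r_0 .
\end{equation}

\section{Certifying stationary solutions of the GP equation}\label{s-gp}

\subsection{Finite element data}

Consider a simplicial mesh of a polytope $D_h$, with largest element diameter $h$. Let $V_h$ be the space of $\R^{2n}$-valued Lagrange elements of degree $p$ that vanish on $\partial D_h$, extended by zero. The data are:
\begin{itemize}
\item an approximate state $\phi_h\in V_h\cap\X_0$, for which we put $L_h=L(\phi_h)$;
\item a cut-off $\Omega>0$, and functions $w_1,\dots,w_m\in V_h$ spanning the real and imaginary parts of the computed modes with $|\omega|<\Omega$, generalized modes included;
\item approximations $g_j\in V_h$ of $G_j\phi_h$, with $Pg_j\in\{g_j,0\}$.
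\end{itemize}
These functions need not solve any discrete equation. We define
\[
W\alpha=\sum_i\alpha_iw_i\quad(\alpha\in\C^m),\qquad S=W^*\sigma W,\qquad B=L_h+\sum_jg_j(g_j,\cdot),
\]
and we require $S$ to be invertible.

All residuals below have the form $-\frac12\nabla^2u+f$, where $u$ is a finite element function and $f$ is piecewise polynomial on $D_h$ and zero outside. For any flux $q\in H(\dv;\R^d)$, integration by parts gives the majorant \cite{Repin}
\begin{equation}\label{maj}
\|-\tfrac12\nabla^2u+f\|_*^2\le2\|\tfrac12\nabla u+q\|_0^2+\|(V+1)^{-1/2}(f+\dv q)\|_0^2 .
\end{equation}
We take $q$ in $V_h^d$ or its complexification. The right-hand side is then an integral over $D_h$, although it bounds a norm on $\R^d$.

\subsection{The positivity test}

The only infinite-dimensional inequality to be verified is
\begin{equation}\label{coer}
\la L_hv,v\ra-\Omega(\sigma v,v)+\tau|W^*\sigma v|^2\ge c\|v\|^2\qquad\text{for all }v\in\X,
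\end{equation}
for some $\tau>0$ and $c\in(0,1)$. Replacing $v$ by $\bar v$ changes only the sign of $(\sigma v,v)$. Hence \eqref{coer} also holds with $\Omega$ replaced by any number in $[-\Omega,\Omega]$.

\begin{lemma}\label{l-cr}
Let $\Theta=(1-c)V-c-\mu+D^2N(\phi_h)-\Omega\sigma$. Suppose that $\Theta\ge0$ outside $D_h$, and that
\[
\theta:=(1-c)h^{-2}>\kappa\ge\sup_{D_h}|\Theta|+\tau\sum_i\|w_i\|_0^2 .
\]
Then \eqref{coer} holds if the form
\[
\mathcal Q_h(v)=\int_{D_h}\Big(\frac{1-c}2|\nabla_hv|^2+v^*\Theta v-\frac{\kappa^2}{\theta-\kappa}|v|^2\Big)+\tau|W^*\sigma v|^2
\]
is nonnegative on the $\C^{2n}$-valued Crouzeix-Raviart space without boundary conditions. Here $\nabla_h$ is the elementwise gradient.
\end{lemma}

\begin{proof}
Subtract $c\|v\|^2$ from the left-hand side of \eqref{coer}. The contribution of the exterior of $D_h$ is nonnegative. On $D_h$, write $v=v_c+e$, with $v_c$ the Crouzeix-Raviart interpolant. Since $e$ has zero mean on every face, $\nabla_he$ is orthogonal to $\nabla_hv_c$.

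On an element $K$ with centroid $x_K$, the normal component of $x-x_K$ is constant on each face. Thus $d\int_Ke=-\int_K(x-x_K)\cdot\nabla e$, where $|x-x_K|\le dh/(d+1)$. Combining this with the Poincar\'e constant $h/\pi$ of convex sets \cite{Beb}, we obtain
\[
\|e\|_0^2\le\big(\pi^{-2}+(d+1)^{-2}\big)h^2\|\nabla_he\|_0^2\le\tfrac12h^2\|\nabla_he\|_0^2 .
\]
The terms without derivatives define a form of norm at most $\kappa$ on $L^2(D_h)$. The terms containing $e$ are therefore bounded below by
\[
(\theta-\kappa)\|e\|_0^2-2\kappa\|v_c\|_0\|e\|_0\ge-\frac{\kappa^2}{\theta-\kappa}\|v_c\|_0^2.\qedhere
\]
\end{proof}

The test may be carried out on a refinement of the mesh used for the data.

\subsection{Existence of the exact state}

Choose $y_i\in V_h\cap\X_0$ approximating the solutions of $By_i=PJw_i$, and compute bounds
\[
\eta_0\ge\|F(\phi_h)\|_*,\qquad y^2\ge\sum_i\|y_i\|^2,\qquad\rho^2\ge\sum_i\|PJw_i-By_i\|_*^2 .
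\]
If $\tau\rho^2<c$, let $t_0$ be the positive root of $t+\tau(yt+\rho)^2=c$. Set
\[
r=2\eta_0/t_0,\qquad\ell=br\,(\|\phi_h\|+r/2),\qquad\Gamma_{ij}=(G_i\phi_h,g_j).
\]

\begin{proposition}\label{p-exist}
Assume \eqref{coer} and
\begin{equation}\label{NK}
\tau\rho^2<c,\qquad\ell<\min(t_0,c),\qquad\smin(\Gamma)>r\Big(\sum_{i,j}\|G_ig_j\|_0^2\Big)^{1/2}.
\end{equation}
Then there is a stationary state $\phi\in\X_0$ with $\|\phi-\phi_h\|\le r$. The vectors $G_j\phi$ are independent, and $L-L_h$ has norm at most $\ell$ from $\X$ to $\X^*$.
\end{proposition}

\begin{proof}
Let $v\in\X_0$ with $\|v\|=1$, and put $t=\|Bv\|_*$. The identity
\[
(PJw_i,v)=\la Bv,y_i\ra+\la PJw_i-By_i,v\ra
\]
gives $|W^*\sigma v|\le yt+\rho$. Inequality \eqref{coer}, with $\Omega$ replaced by $0$, yields $c\le t+\tau(yt+\rho)^2$. Hence $t\ge t_0$. As $B$ is symmetric, it is invertible on $\X_0$, and its inverse has norm at most $1/t_0$.

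For $\|e\|\le r$ and $s\in[0,1]$, \eqref{Tb} gives $\|L(\phi_h+se)-L_h\|\le s\ell$. On this ball the remainder $\mathcal R(e)=F(\phi_h+e)-F(\phi_h)-L_he$ is therefore $\ell$-Lipschitz and bounded by $\ell r/2$. By \eqref{NK}, the map $e\mapsto-B^{-1}(F(\phi_h)+\mathcal R(e))$ is a contraction of the ball into itself. Its fixed point satisfies
\begin{equation}\label{fix}
Be=-F(\phi_h)-\mathcal R(e).
\end{equation}
For $\phi=\phi_h+e$, this means $F(\phi)=-\sum_j\alpha_jg_j$ with $\alpha_j=(g_j,e)$.

It remains to show that $\alpha=0$. Since $\X\subset L^6$, the function $\phi$ belongs to the domain of $H$, that is, $\phi\in H^2$ and $|x|^2\phi\in L^2$. On this domain $(F(u),G_iu)=0$. Indeed, this follows from the invariance of the energy for Schwartz functions, and extends by density. Hence $\sum_j(G_i\phi,g_j)\alpha_j=0$ for all $i$. The matrix $(G_i\phi,g_j)=\Gamma_{ij}-(e,G_ig_j)$ is invertible by \eqref{NK}. Thus $\alpha=0$, and the $G_i\phi$ are independent.
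\end{proof}

\section{Certifying the BdG spectrum}\label{s-bdg}

\subsection{Correction for the error in the state}

The matrix $E=W^*LW$ involves the unknown state. Replacing $L$ by $L_h$ would give a bound of first order in $r$, so we add a dual correction \cite{BR}. Let $f_{ij}=T(\phi_h,w_i,w_j,\cdot)$. Choose $\zeta_{ij}=\zeta_{ji}\in V_h\cap\X_0$ and bounds $\rho_{ij}\ge\|Pf_{ij}-B\zeta_{ij}\|_*$, and define
\[
\widetilde E_{ij}=\la L_hw_i,w_j\ra-\la F(\phi_h),\zeta_{ij}\ra .
\]

\begin{proposition}\label{p-dual}
Under the assumptions of Proposition~\ref{p-exist}, $|E-\widetilde E|\le\varepsilon$, where
\[
\varepsilon^2=\sum_{i,j}\Big(\rho_{ij}r+\tfrac12\ell r\|\zeta_{ij}\|+\tfrac12br^2\|w_i\|\|w_j\|\Big)^2 .
\]
\end{proposition}

\begin{proof}
We have $\la(L-L_h)w_i,w_j\ra=\la f_{ij},e\ra+\frac12T(e,e,w_i,w_j)$. Since $e=Pe$, \eqref{fix} gives
\[
\la f_{ij},e\ra=\la Pf_{ij}-B\zeta_{ij},e\ra-\la F(\phi_h),\zeta_{ij}\ra-\la\mathcal R(e),\zeta_{ij}\ra .
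\]
The bounds on $e$, $\mathcal R(e)$ and $T$ now estimate each entry of $E-\widetilde E$.
\end{proof}

\subsection{The certificate}

Let $\Lambda$ be any $m\times m$ matrix, normally $S^{-1}W^*L_hW$. Compute
\[
\eta^2\ge\sum_j\Big\|L_hw_j-\sum_i\Lambda_{ij}\sigma w_i\Big\|_*^2,\qquad\xi^2\ge\sum_j\|w_j\|^2 .
\]
The reduced Hermitian pencil and its error bound are
\begin{equation}\label{delta}
A(\omega)=\widetilde E-\omega S,\qquad\delta=\varepsilon+\frac{(\eta+\ell\xi)^2}{c-\ell}.
\end{equation}
An open disc $U$ is \emph{isolating} if $\smin(A(\omega))>\delta$ on $\partial U$. Finitely many evaluations suffice to check this, because $\smin(A(\omega))$ is $|S|$-Lipschitz. Let $m(U)$ be the number of zeros of $\det A$ in $U$, and let $U_\Omega=\{|\omega|<\Omega\}$.

\begin{theorem}\label{th-cert}
Assume \eqref{coer} and \eqref{NK}. Assume also that $U_\Omega$ is isolating and that $m(U_\Omega)=m$. The BdG problem of the exact state given by Proposition~\ref{p-exist} has the following properties.
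\begin{enumerate}
\item[(i)] Every isolating disc $U\subset U_\Omega$ contains exactly $m(U)$ eigenvalues, and there is none on $\partial U$.
\item[(ii)] All eigenvalues outside $U_\Omega$ are real and definite, with positive Krein signature. The energy is coercive on the spectral complement of $U_\Omega$.
\item[(iii)] Suppose that an isolating disc $U\subset U_\Omega$ has a real diameter $[a,a']$, with $a<a'$, not containing $0$. Suppose that $j_U=\ind A(a')-\ind A(a)$ satisfies $|j_U|=m(U)$. Then all eigenvalues in $U$ are real and definite, with signature $\sign(aj_U)$.
\item[(iv)] If an isolating disc $U\subset U_\Omega$ contains $0$ and $m(U)=m_0$, its only eigenvalue is $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Reduction.} Since $S$ is invertible, $\X=\Ran W\oplus Z$ with $Z=\ker W^*\sigma$. Writing $v=W\alpha+z$, we obtain the block form
\[
L-\omega\sigma=\begin{pmatrix}E-\omega S&R^*\\R&L_Z-\omega\sigma_Z\end{pmatrix}.
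\]
The penalty term in \eqref{coer} vanishes on $Z$. Therefore
\begin{equation}\label{Zcoer}
\operatorname{Re}\la(L-\omega\sigma)z,z\ra\ge(c-\ell)\|z\|^2\qquad(z\in Z,\ |\operatorname{Re}\omega|\le\Omega).
\end{equation}
Moreover, $(\sigma W\Lambda\alpha,z)=0$, so that
\[
\la R\alpha,z\ra=\la(L_hW-\sigma W\Lambda)\alpha,z\ra+\la(L-L_h)W\alpha,z\ra .
\]
This gives $\|R\|\le\eta+\ell\xi$.

For $s\in[0,1]$, define the Hermitian operators
\[
L_s=\begin{pmatrix}\widetilde E+s(E-\widetilde E)&sR^*\\sR&L_Z\end{pmatrix},\qquad L_1=L .
\]
In the strip $|\operatorname{Re}\omega|\le\Omega$, the lower block of $L_s-\omega\sigma$ is invertible by \eqref{Zcoer}. Its Schur complement satisfies
\begin{equation}\label{schur}
\begin{gathered}
A_s(\omega)=A(\omega)+s(E-\widetilde E)-s^2R^*(L_Z-\omega\sigma_Z)^{-1}R,\\
|A_s(\omega)-A(\omega)|\le\delta .
\end{gathered}
\end{equation}
Consequently $L_s-\omega\sigma$ is invertible, for all $s$, on the boundary of every isolating disc contained in $U_\Omega$. In particular it is invertible at $\omega=\Omega$.

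\emph{Proof of (i).} The operator $K_s=(L_s-\Omega\sigma)^{-1}\sigma$ is compact on $\X$ and norm-continuous in $s$. An eigenvalue $\omega$ of the pencil corresponds to the eigenvalue $1/(\omega-\Omega)$ of $K_s$. The Riesz projection associated with $U$ is therefore continuous in $s$, and its rank is constant. At $s=0$ the pencil is block diagonal, and its lower block has no eigenvalue in $U$. The rank is thus $m(U)$.

\emph{Proof of (ii).} Let $\Pi_s$ be the projection associated with $U_\Omega$. It corresponds to the part of the spectrum of $K_s$ with real part less than $-1/(2\Omega)$. Consider the form
\[
[u,v]_s=\la(L_s-\Omega\sigma)u,v\ra .
\]
It is a compact perturbation of the scalar product of $\X$, and it is represented by an isomorphism. Its negative index is therefore finite and independent of $s$.

Since $[K_su,v]_s=(\sigma u,v)$, both $K_s$ and $\Pi_s$ are self-adjoint for this form. The spaces $\Ran\Pi_s$ and $\ker\Pi_s$ are thus orthogonal and nondegenerate. The index on the finite-dimensional space $\Ran\Pi_s$ is constant by continuity. Hence the index on $\ker\Pi_s$ is constant too.

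The assumption $m(U_\Omega)=m$ gives $\ker\Pi_0=Z$, where the index is zero by \eqref{Zcoer}. It follows that $[\cdot,\cdot]_1$ is an equivalent Hilbert product on $Y=\ker\Pi_1$. On $Y$, the operator $K_1$ is self-adjoint and its spectrum lies to the right of $-1/(2\Omega)$. The remaining eigenvalues are therefore real, and
\[
\la Lv,v\ra=[v,v]_1+\Omega[K_1v,v]_1\ge\tfrac12[v,v]_1\qquad(v\in Y).
\]

\emph{Proof of (iii).} For $t=a$ and $t=a'$, \eqref{Zcoer} and \eqref{schur} give
\begin{equation}\label{inertia}
\ind(L-t\sigma)=\ind A_1(t)=\ind A(t).
\end{equation}
The function $t\mapsto\ind(L-t\sigma)$ changes only at real BdG eigenvalues. Each jump is at most the dimension of the eigenspace in absolute value. By (i), a total change of $\pm m(U)$ forces all eigenvalues in $U$ to be real and semisimple, and all jumps to be maximal and of the same sign.

On the eigenspace of a real semisimple eigenvalue, $(\sigma\cdot,\cdot)$ is nondegenerate. First-order perturbation theory for the self-adjoint family $L-t\sigma$ shows that the jump equals the signature of this form. The form is therefore definite, with the sign of $j_U$.

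Statement (iv) follows from (i) and \eqref{m0}.
\end{proof}

A \emph{certificate} is a finite family of disjoint isolating discs in $U_\Omega$ that contains all zeros of $\det A$, and in which each disc either avoids $\R$ or satisfies (iii) or (iv). Given a certificate, \emph{the exact number of unstable eigenvalues is the sum of $m(U)$ over the discs lying in the upper half-plane}. If this sum is zero, the linearized flow is bounded in $\X$ on the spectral complement of the eigenvalue $0$. Indeed, this complement is the sum of $Y$, where the conserved energy is coercive, and finitely many eigenspaces with real frequencies.

\section{Accuracy of the certificate for one state}\label{s-rate}

We now show that the tests succeed. This section starts from an exact state $\phi\in\X_0$ with independent vectors $G_j\phi$. We call $\phi$ \emph{nondegenerate} if $\ker L\cap\X_0\subset\operatorname{span}\{G_j\phi\}$. In that case
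\[
B_*=L+\sum_jG_j\phi\,(G_j\phi,\cdot)
\]
is invertible on $\X_0$. To see this, pair $B_*v=0$ with each $G_i\phi$. This gives $v\perp G_j\phi$ for all $j$, then $Lv=0$, and finally $v=0$. The Fredholm alternative concludes.

\subsection{Choice of the cut-off}

The cut-off $\Omega$ is \emph{admissible} if no eigenvalue has modulus $\Omega$, and all eigenvalues outside $U_\Omega$ are real and definite with positive signature. Let $w_1^*,\dots,w_m^*$ be an $\R^{2n}$-valued basis of the spectral subspace of $U_\Omega$, and $W_*$ the associated map.

\begin{lemma}\label{l-adm}
Let $\kappa_0=\sup|D^2N(\phi)|$. Every $\Omega>|\mu|+3\kappa_0$ which is not the modulus of an eigenvalue is admissible. For each admissible $\Omega$ there are $\tau>0$ and $c\in(0,1)$ such that \eqref{coer} holds with $(L,W_*,2c)$ in place of $(L_h,W,c)$.
\end{lemma}

\begin{proof}
All eigenvalues satisfy $|\operatorname{Im}\omega|\le\kappa_0$. By symmetry, it suffices to consider $\operatorname{Re}\omega>|\mu|+2\kappa_0$. Let $v_-=\frac12(1-\sigma)v$, with $v$ an eigenvector. Testing \eqref{bdg} with $v_-$ gives
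\[
(\operatorname{Re}\omega-|\mu|)\|v_-\|_0\le\kappa_0\|v\|_0 .
\]
Thus $(\sigma v,v)=\|v\|_0^2-2\|v_-\|_0^2>0$. Hence $\omega$ is real and the energy is positive.

Now let $\Omega$ be admissible. The spectral complement of $U_\Omega$ is $Y=\ker W_*^*\sigma$. On $Y$, the form $[u,v]=\la(L-\Omega\sigma)u,v\ra$ is nondegenerate with finite negative index, and $(L-\Omega\sigma)^{-1}\sigma$ is self-adjoint and injective. We use Pontryagin's theorem \cite{AI}: a bounded self-adjoint operator for such a form has a nonpositive invariant subspace whose dimension is the negative index. A nonzero index would therefore give a BdG eigenvector with $|\omega|>\Omega$ and $[v,v]\le0$. But $[v,v]=(1-\Omega/\omega)\la Lv,v\ra>0$ for these eigenvectors.

The form is thus coercive on $Y$. The splitting $\X=\Ran W_*\oplus Y$ is orthogonal for it, and $W_*^*\sigma$ is injective on $\Ran W_*$. A large $\tau$ gives the result.
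\end{proof}

\subsection{Order of the guaranteed bounds}

Consider shape-regular, quasi-uniform meshes. Assume that $D_h$ contains the ball of radius $\varrho_h=(p+1)|\log h|$ about the origin and has diameter $O(\varrho_h)$. We ask only for first-order accuracy of the data:
\begin{equation}\label{acc}
\|\phi_h-\phi\|+\sum_i\|w_i-w_i^*\|+\sum_j\|g_j-G_j\phi\|\le Ch^p .
\end{equation}
This is the usual energy-norm accuracy of Galerkin methods for regular solutions \cite{BRR} and invariant subspaces \cite{Osb}, once the phases and the orientation are fixed. It does not matter which solver produced the data. The $L^2$ projection of $G_j\phi_h$ onto $\Ran W$ has the accuracy required of $g_j$, since $G_j\phi\in\Ran W_*$ and $|(G_ju,v)|\le C\|u\|\|v\|$.

We take $y_i$ and $\zeta_{ij}$ to be Galerkin solutions in $V_h\cap\X_0$, and $\Lambda=S^{-1}W^*L_hW$. The fluxes minimize \eqref{maj}. The bounds $\kappa$, $y$, $\xi$ and the residual majorants are evaluated to within a fixed factor.

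We call $\phi$ \emph{regular} if $0$ has multiplicity $m_0$ and all nonzero real eigenvalues are definite. A regular state has a \emph{resolving family}. By this we mean finitely many disjoint discs in $U_\Omega$ that cover the spectrum there and have no eigenvalue on their boundaries. Each disc must be of one of three kinds:
\begin{itemize}
\item it avoids $\R$;
\item it has a real diameter not containing $0$, and contains only definite real eigenvalues of one signature;
\item it contains only the eigenvalue $0$, with multiplicity $m_0$.
\end{itemize}
The \emph{margin} of the family is the minimum, over the boundaries of its discs, of
\[
\gamma(\omega)=\|(M-\omega)^{-1}\|_{L^2\to L^2}^{-1}.
\]

\begin{theorem}\label{th-rate}
Let $\phi$ be nondegenerate, let $\Omega$ be admissible, and assume \eqref{acc}. Take $c$ and $\tau$ from Lemma~\ref{l-adm}. For small $h$, the test of Lemma~\ref{l-cr} and the hypotheses of Theorem~\ref{th-cert} are satisfied, and the enclosed state is $\phi$ up to a symmetry. Moreover, $\delta\le Ch^{2p}$, and:
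\begin{enumerate}
\item[(i)] an eigenvalue in $U_\Omega$ whose largest Jordan block has size $q$ lies in an isolating disc of radius $O(h^{2p/q})$ centred at a zero of $\det A$;
\item[(ii)] every resolving family with margin greater than $Ch^{2p}$ is a certificate, with $C$ independent of the family.
\end{enumerate}
In particular, every regular nondegenerate state is certified on all sufficiently fine meshes.
\end{theorem}

\begin{proof}
\emph{Approximation.} The state, its generalized eigenvectors and the exact solutions of the auxiliary problems for $B_*$ are smooth. All their derivatives are $O(e^{-|x|})$, by Agmon's estimates \cite{Agm} and elliptic regularity. We cut such a function off between the radii $\varrho_h-2$ and $\varrho_h-1$ and interpolate it. The error is $O(h^p)$ in $\X$. Together with \eqref{acc}, an inverse inequality also shows that $\phi_h\to\phi$ uniformly.

\emph{Positivity.} For small $h$, we have $\Theta\ge0$ outside $D_h$. Also $\kappa=O(\varrho_h^2)$, so that $\theta>\kappa$ and $\kappa^2/(\theta-\kappa)\to0$. Suppose that, along a sequence of meshes, $\mathcal Q_h(v_h)\le0$ with $\|v_h\|_0=1$. Extend $v_h$ and $\nabla_hv_h$ by zero. Both $\|\nabla_hv_h\|_0$ and $\|V^{1/2}v_h\|_0$ are bounded.

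Nodal averaging gives a function in $H^1(D_h)$ with bounded gradient, at $L^2$ distance $O(h)$ from $v_h$. By Rellich's theorem and the bound on $V^{1/2}v_h$, a subsequence converges in $L^2(\R^d)$ to some $v$ with $\|v\|_0=1$. The jumps of $v_h$ have zero mean on the interior faces, so $\nabla_hv_h\rightharpoonup\nabla v$. Lower semicontinuity gives $v\in\X$ and
\[
\la(L-\Omega\sigma)v,v\ra+\tau|W_*^*\sigma v|^2\le c\|v\|^2 .
\]
This contradicts Lemma~\ref{l-adm}. Hence $\mathcal Q_h$ is positive definite for small $h$.

\emph{Residuals.} We have $B-B_*=O(h^p)$ in operator norm. The operator $B_*$ is invertible on $\X_0$ and is a compact perturbation of a coercive one. The Galerkin problems for $y_i$ and $\zeta_{ij}$ are therefore uniformly stable, with errors $O(h^p)$. Likewise, $\Lambda$ is within $O(h^p)$ of the matrix of $M$ in the basis $w_i^*$.

Each residual $-\frac12\nabla^2u_h+f_h$ thus comes from an exact equation $-\frac12\nabla^2u+f=0$, with
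\[
\|u_h-u\|+\|(V+1)^{-1/2}(f_h-f)\|_0=O(h^p).
\]
For the cubic terms we have used $\X\subset L^6$. Taking for the flux in \eqref{maj} the truncated interpolant of $-\frac12\nabla u$ shows that $\eta_0,\rho,\rho_{ij},\eta=O(h^p)$. Then $t_0$ is bounded below, $r,\ell=O(h^p)$, and $\varepsilon,\delta=O(h^{2p})$.

The matrix $\Gamma$ tends to the Gram matrix of the $G_j\phi$, and $\|G_ig_j\|_0\le C(1+\varrho_hh^p)$. This proves \eqref{NK}. Finally, $A(\omega)$ tends to $W_*^*(L-\omega\sigma)W_*$, whose $m$ eigenvalues lie in $U_\Omega$. The hypotheses of Theorem~\ref{th-cert} follow.

\emph{Identification of the state.} The enclosed state $\hat\phi$ tends to $\phi$. The implicit function theorem gives a symmetry $\mathcal U$, close to the identity and preserving $\X_0$, such that $\mathcal U\hat\phi-\phi\perp G_j\phi$ for all $j$. Both $\mathcal U\hat\phi$ and $\phi$ then solve
\[
F(u)+\sum_jG_j\phi\,(G_j\phi,u-\phi)=0 .
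\]
The derivative of this equation at $\phi$ is $B_*$. By local uniqueness, $\mathcal U\hat\phi=\phi$. The two states therefore have the same spectrum, signatures and function $\gamma$.

\emph{Isolation.} The coordinate map $Q=S^{-1}W^*\sigma:L^2\to\C^m$ is uniformly bounded. At the enclosed state, the block inversion formula reads $A_1(\omega)^{-1}=Q(L-\omega\sigma)^{-1}Q^*$. With \eqref{schur}, this gives
\begin{equation}\label{lower}
\smin(A(\omega))\ge\|Q\|^{-2}\gamma(\omega)-\delta\qquad(|\omega|\le\Omega).
\end{equation}
A disc is thus isolating as soon as $\gamma>2\|Q\|^2\delta$ on its boundary.

Near an eigenvalue $\omega_0$ as in (i), $\gamma(\omega)\ge C^{-1}|\omega-\omega_0|^q$. A disc of radius $C'h^{2p/q}$ about $\omega_0$ is therefore isolating for large $C'$, and it contains a zero of $\det A$. The disc of twice that radius about this zero is also isolating, which proves (i). For (ii), it remains to check the index condition on the discs of the second kind. It follows from \eqref{inertia}, since all the jumps in such a disc are maximal and have the same sign.
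\end{proof}

\section{Accuracy of the certificate along a branch}\label{s-branch}

\subsection{Certifying a continuation step}

Let $\mu$ and $\beta$ be affine functions of a parameter $\lambda$. This covers continuation in the chemical potentials and in the interaction constants, as used in \cite{SKDH}. On an interval $[\lambda_1,\lambda_2]$, keep the data, the auxiliary functions and $\Lambda$ fixed.

The form in \eqref{coer} and all the residuals are then affine in $\lambda$. By convexity, it suffices to verify \eqref{coer} at the two endpoints, and to take the larger of the two endpoint values for $b$ and for each residual bound. This gives constants $r$, $\ell$ and $\delta$ valid on the whole interval. The fixed point of Proposition~\ref{p-exist} depends continuously on $\lambda$.

The matrix $\widetilde E$ is affine as well. Suppose that, on the boundaries of $U_\Omega$ and of the discs of a certificate at $\lambda_1$,
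\begin{equation}\label{step}
\smin(A(\lambda_1;\omega))>\delta+|\widetilde E(\lambda_2)-\widetilde E(\lambda_1)| .
\end{equation}
Then these discs remain isolating throughout the interval, with the same counts and indices. They form a certificate for \emph{every} $\lambda\in[\lambda_1,\lambda_2]$.

\subsection{Stability thresholds}

Let $\lambda\mapsto\phi(\lambda)\in\X_0$ be a $C^1$ branch of nondegenerate states on a compact interval $I$, with fixed generators and fixed $m_0$. Assume that the states are regular except at finitely many \emph{thresholds} $\lambda_*$.

Let $\omega_*$ be an eigenvalue at which regularity fails for $\lambda=\lambda_*$, and let $q$ be the size of its largest Jordan block. The threshold is \emph{transversal} if, for each such $\omega_*$, any two distinct eigenvalues emanating from $\omega_*$ satisfy
\begin{equation}\label{trans}
|\omega(\lambda)-\omega'(\lambda)|\ge c_*|\lambda-\lambda_*|^{1/q}
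\end{equation}
near $\lambda_*$, for some $c_*>0$. Multiple eigenvalues are allowed. The definition includes:
\begin{itemize}
\item the square-root splitting at a Hamiltonian-Hopf bifurcation ($q=2$);
\item the crossing, with different speeds, of two uncoupled modes of opposite signatures ($q=1$);
\item a pair crossing the origin with a simple zero of $\omega^2$ and $q=2$, when $\phi$ is a real wave function and the additional null vector is purely imaginary.
\end{itemize}

By Lemma~\ref{l-adm}, $I$ is covered by finitely many closed intervals, on each of which one cut-off is admissible and the basis $w_i^*$ can be chosen continuously. We assume that data satisfying \eqref{acc} are available uniformly on these intervals.

\begin{theorem}\label{th-branch}
Suppose that all thresholds are transversal. For small $h$, the set of $\lambda\in I$ at distance at least $Ch^{2p}$ from the thresholds can be covered by $O(|\log h|)$ continuation steps, each certified by \eqref{step}. The exact number of unstable modes is thereby determined on this whole set. Every change of this number lies in one of the remaining windows, of width $O(h^{2p})$.
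\end{theorem}

\begin{proof}
The constants of Theorem~\ref{th-rate} are uniform on $I$ by compactness. In its positivity argument, one also extracts a convergent sequence of parameters. Elliptic regularity shows that $\phi(\lambda)$ is Lipschitz in $H^2\subset L^\infty$. Thus $M(\lambda)-M(\lambda')$ has norm $O(|\lambda-\lambda'|)$ on $L^2$.

Let $t$ be the minimum of $1$ and the distance from $\lambda$ to the thresholds. We claim that there is a resolving family with margin at least $t/C$. A resolving family persists under small changes of $\lambda$, because definiteness on a spectral subspace is an open condition and \eqref{m0} holds. Compactness therefore proves the claim away from the thresholds. Near $\lambda_*$, the same argument treats all eigenvalues except those emanating from an exceptional $\omega_*$.

On the spectral subspace of such a group, $M(\lambda)$ is represented in a uniformly well-conditioned basis by $\omega_*+\mathsf N+O(t)$, with $\mathsf N$ a nilpotent Jordan matrix. We use Lidskii's scaling \cite{MBO}. Let $\mathsf D$ multiply the $j$-th vector of each Jordan chain by $t^{j/q}$, with $j=0$ for the eigenvector. Then
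\[
\mathsf D^{-1}(\mathsf N+O(t))\mathsf D=t^{1/q}\mathsf N',\qquad|\mathsf N'|\le C,\qquad|\mathsf D|\,|\mathsf D^{-1}|=t^{-(q-1)/q}.
\]
Take discs of radius $c_*t^{1/q}/3$ about the distinct eigenvalues of the group. By \eqref{trans} they are disjoint. Those with a non-real centre avoid $\R$, since the conjugate eigenvalue belongs to the group. Those with a nonzero centre stay away from $0$.

On their boundaries, the resolvent of $\mathsf N'$ at the rescaled point is bounded, by Cramer's rule. The resolvent of $M(\lambda)$ on the group is thus at most $Ct^{-1/q}t^{-(q-1)/q}=C/t$. On the spectral complement it is bounded. This proves the claim.

Now use data at $\lambda_1$ for a step of length $\Delta$. The residuals at the other endpoint are $O(h^p+\Delta)$. For $h$ and $\Delta$ below fixed constants, the positivity test, \eqref{NK} and the identification of the state hold as in Theorem~\ref{th-rate}. In addition,
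\[
\delta\le C(h^p+\Delta)^2,\qquad|\widetilde E(\lambda_2)-\widetilde E(\lambda_1)|\le C\Delta .
\]
By \eqref{lower} at $\lambda_1$, the left-hand side of \eqref{step} is at least $t/C-Ch^{2p}$ on the resolving family. It is bounded below on $\partial U_\Omega$. Hence \eqref{step} holds when $t\ge C'h^{2p}$ and $\Delta=t/C'$, for a large constant $C'$. Such steps change the distance to a threshold geometrically, so $O(|\log h|)$ of them suffice.
\end{proof}

\section{Description of the procedure}\label{s-alg}

The input is the output of a code such as \cite{SKDH,SJCD}, on any conforming simplicial mesh, adapted or not. The remaining operations are the following.
\begin{enumerate}
\item Choose $\Omega$ in a gap of the computed spectrum, and form $W$, $S$ and the $g_j$.
\item Apply the test of Lemma~\ref{l-cr}. Its matrix is sparse up to a term of rank $m$.
\item Solve the $m(m+3)/2$ auxiliary problems for $y_i$ and $\zeta_{ij}$, which share the matrix of $B$. Evaluate the majorants \eqref{maj}, whose fluxes also share one matrix.
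\item Check \eqref{NK}, form $A$ and $\delta$, and look for a certificate for this $m\times m$ pencil. For a continuation step, also check \eqref{step}.
\end{enumerate}
The linear systems may be solved inexactly. Only the final integrals and matrix inequalities need rigorous evaluation, for example in interval arithmetic.

The output consists of the radius $r$ for the exact state, the eigenvalue discs, the Krein signatures and the number of unstable modes. A failed test gives no verdict, and one then refines the mesh or changes $\Omega$, $\tau$ or $c$. If only the classification of the discs fails, as happens at a threshold, parts (i) and (ii) of Theorem~\ref{th-cert} still bound all growth rates.

\section{Summary and conclusions}\label{s-concl}

A finite element BdG computation can be completed into a proof that covers the stationary state, the unbounded domain, the uncomputed modes and the parameter values between continuation steps. The guaranteed bounds have order $h^{2p}$, both for semisimple eigenvalues and for transversal stability thresholds.

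The results have limits. The certificate is valid on arbitrary meshes, but its rate is proved for quasi-uniform ones, and the constants are not uniform as $\mu\to\infty$. We have not measured the mesh sizes needed in practice. Folds and bifurcations within $\X_0$ are excluded, and eigenvalues that remain in a Krein collision along a branch are enclosed but not classified. For a complex state with zero angular momentum in a spherical trap, the value $r_0=0$ may have to be supplied by a separate symmetry argument. The conclusions concern spectral and linear stability, and we make no claim about the nonlinear dynamics.

\end{document}
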